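# Linear Instability and Maximal Gain of Coupled Nonlinear Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous waves of two integrably coupled nonlinear Schrödinger equations are known to be linearly unstable when both amplitudes and the wave number mismatch are non-zero. We extend this to a complete classification of smooth spatially periodic solutions, with arbitrary time dependence, any number of components and any signs of the coupling constants. Up to null components, which do not contribute to the nonlinearity, every such wave is exponentially unstable unless it solves the scalar defocusing equation.

We also determine how strong an instability can be, with no assumption on boundary conditions. For every solution with bounded derivatives, the gain is at most twice the mean power, and at most the mean power in the defocusing regime. Continuous waves show that both constants are optimal.

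## 1 Introduction

Since the discovery of modulational instability [1], two questions have been asked of a nonlinear wave: do its small perturbations grow exponentially, and how fast? For continuous waves (CWs), Fourier analysis answers both. For travelling waves they reduce to an eigenvalue problem. For a general wave the linearized equation has coefficients which depend on both $x$ and $t$, and neither method applies.

For integrable equations, products of solutions of the Lax pair solve the linearized equation [2]. For the scalar nonlinear Schrödinger (NLS) equation, these squared eigenfunctions give the stability of defocusing elliptic waves [3], the unstable spectra of focusing ones [4], and the growth rates of double-periodic waves [5]. For a class of $2\times2$ Lax pairs they show that the real Lax spectrum yields stable modes [6].

We consider the coupled NLS system
$$u_t=i\,[\,u_{xx}-2(u^\dagger Su)\,u\,],\qquad u\in\mathbb C^n,\quad S=\mathrm{diag}(s_1,\dots,s_n),\quad s_j=\pm1. \tag{1}$$
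It is defocusing if $S=\mathbb 1$, focusing if $S=-\mathbb 1$, and mixed otherwise. The CW instabilities of the first two regimes were analysed for $n=2$ in [7].

The work closest to ours is that of Degasperis, Lombardo and Sommacal [8]. They identified the relevant spectrum $\mathbf S_x$, which differs from the Lax spectrum, and classified it for two-component CWs in all three regimes. They concluded that a CW is unstable whenever its two amplitudes and its wave number mismatch are non-zero. Related work treats focusing CWs with $n$ components [9], vector solitons and breathers [10], and the modulation theory of defocusing CWs [11]. All these results on (1) concern explicit families of solutions.

Our results require no formula for the wave. We call $u$ *periodic* if, for some $L>0$,
$$u(x+L,t)=\Theta\,u(x,t),\qquad \Theta=\mathrm{diag}(e^{i\theta_1},\dots,e^{i\theta_n}),\quad \theta_j\in\mathbb R. \tag{2}$$
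This includes all strictly periodic solutions and all CWs. The gain $\Gamma$ and the mean power $m$ are defined in Section 2. We prove the following.

* **Classification (Proposition 2).** A periodic solution has $\Gamma=0$ if and only if the Hermitian form $S$ is non-negative and of rank at most one on the span of its values.
* **Maximal gain (Proposition 6).** Every solution with bounded derivatives, periodic or not, has $\Gamma\le2m$. In the defocusing regime $\Gamma\le m$. The constants are optimal.

The first statement contains the instability result of [8] as a special case. The second replaces the peak power, which enters the elementary energy estimate, by the mean power.

Several tools are borrowed: the recursion operator [2], the Darboux transformation [12], the link between (1) and the time-dependent Schrödinger equation [13], invariant measures for linear flows [14], and energy corrections of Doi's type [15]. The exponent $h$ of Section 3.2 extends the imaginary part of the quasi-energy of finite-gap theory [16].

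Section 2 collects the definitions and the local identities on which both results rest. Section 3 treats periodic waves, Section 4 the gain, and Section 5 lists open problems. Two technical steps are placed in the Appendices.

## 2 Coupled NLS equations and small perturbations

All solutions are smooth for $t\ge0$, with each derivative bounded on bounded time intervals. We call $u$ *bounded* if $u$ and each of its derivatives are bounded on $\mathbb R\times[0,\infty)$. We write $|\cdot|$ for the Euclidean norm of vectors and matrices, $\|\cdot\|$ for the norm of $L^2(\mathbb R)$, and an asterisk for complex conjugation.

A *perturbation* is a solution of
$$\delta u_t=i\,[\,\delta u_{xx}-2(u^\dagger Su)\,\delta u\,]-4i\,\mathrm{Re}(u^\dagger S\,\delta u)\,u \tag{3}$$
with initial value in $H^\infty=\bigcap_kH^k(\mathbb R)$.

**Definition 1.** The *gain* $\Gamma$ of $u$ is the infimum of the $\beta>0$ such that every perturbation satisfies $\|\delta u(t)\|=O(e^{\beta t})$. The *mean power* is
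$$m=\limsup_{\ell\to\infty}m_\ell,\qquad m_\ell=\sup_{x,t}\frac1\ell\int_x^{x+\ell}|u(y,t)|^2dy .$$

For a periodic solution, $m$ is the conserved quantity $L^{-1}\int_0^L|u|^2dx$.

We use the Lax pair of [8], shifted by multiples of the identity:
$$\psi_x=X\psi,\quad \psi_t=T\psi,\qquad X=i\lambda(\Sigma+\mathbb 1)+Q,\quad T=2\lambda X+i\Sigma(Q^2-Q_x), \tag{4}$$
$$\Sigma=\begin{pmatrix}1&0\\0&-\mathbb 1\end{pmatrix},\qquad Q=\begin{pmatrix}0&u^\dagger S\\u&0\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-S\end{pmatrix},\qquad \lambda=\xi+i\eta .$$
Its fundamental solution with $\Psi(0,0,\lambda)=\mathbb 1$ is entire in $\lambda$, and
$$\Psi(x,t,\lambda^*)^\dagger J\,\Psi(x,t,\lambda)=J. \tag{5}$$

An *eigenmode* is a solution $\Phi=\Psi\,\Phi(0,0)\,\Psi^{-1}$ of
$$\Phi_x=[X,\Phi],\qquad \Phi_t=[T,\Phi]. \tag{6}$$
For block-off-diagonal matrices $G$, with braces denoting anticommutators, set
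$$\mathcal LG=G_t+i\Sigma\big(G_{xx}-2\{Q^2,G\}+2QGQ\big).$$
Equation (3) reads $\mathcal L(\Sigma\,\delta Q)=0$, and every $H^\infty$ solution of $\mathcal LG=0$ is a complex combination of two such matrices $\Sigma\,\delta Q$. The off-diagonal part of an eigenmode solves $\mathcal LG=0$ [8, Proposition 4].

**Proposition 1.** *Let $\mathcal LG=0$, where $|G|$ is $L$-periodic in $x$ and the derivatives of $G$ are bounded on bounded time intervals. Then $\Gamma\ge\limsup_{t\to\infty}t^{-1}\log\|G(t)\|_{L^2(0,L)}$.*

**Proof.** Let $\beta>\Gamma$. By the uniform boundedness principle in $H^\infty$, there is $k$ such that the propagator from $H^k$ to $L^2$ has norm at most $Ce^{\beta t}$. Take $0\neq\chi\in C_c^\infty$ and $G^\varepsilon=\varepsilon^{1/2}\chi(\varepsilon x)G$. Then $G^\varepsilon(0)$ is bounded in $H^k$, and $\|\mathcal LG^\varepsilon\|=O(\varepsilon)$ on bounded time intervals. Duhamel's formula and the limit $\varepsilon\to0$ at fixed $t$ give $\|G(t)\|_{L^2(0,L)}\le C'e^{\beta t}$. $\square$

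### 2.1 Darboux identities

Write $\psi=(a,b)$ with $a\in\mathbb C$ and $b\in\mathbb C^n$. The Lax pair becomes
$$a_x=2i\lambda a+u^\dagger Sb,\quad b_x=ua,\quad a_t=-i[a_{xx}-2(u^\dagger Su)a],\quad b_t=i(u_xa-ua_x). \tag{7}$$
For $\eta\ne0$ define
$$N(\psi,\tilde\psi)=-\frac{\psi^\dagger J\tilde\psi}{4\eta},\qquad N=N(\psi,\psi),\qquad \mathcal D=\partial_t-4\xi\,\partial_x .$$
The matrices $X+\eta(\Sigma+\mathbb 1)$ and $T-4\xi X-2i\eta Q$ are skew-adjoint with respect to $J$. Hence
$$\partial_xN(\psi,\tilde\psi)=a^*\tilde a,\qquad \mathcal DN=2\,\mathrm{Im}(a^*u^\dagger Sb). \tag{8}$$
Where $N\neq0$, put $d=a^*b/N$ and $r=|b|^2/N$. Equations (7) and (8) give
$$r_x=|u|^2-|u-d|^2,\qquad \mathcal D\log|N|=-2\,\mathrm{Im}\big[u^\dagger S(u-d)\big]. \tag{9}$$
Here $u-d$ is the Darboux transform of $u$. The first identity says that it has the same average power as $u$. By the second, this power controls the growth of $\psi$ in the direction $\mathcal D$, whatever the signs $s_j$.

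## 3 Periodic waves and their spectra

Let $W\subset\mathbb C^n$ be the span of all values $u(x,t)$.

**Proposition 2.** *Let $u$ be a periodic solution of (1). If the restriction of the form $S$ to $W$ is non-negative and of rank at most one, then $\Gamma=0$. In every other case $\Gamma>0$.*

**Remark 1.** For $n=2$, the only periodic waves without exponential instability are $u=v(x,t)\,e$, with $v$ scalar and $e$ a constant vector such that $e^\dagger Se\ge0$. The generic CWs of [8] have $W=\mathbb C^2$. In the focusing regime every non-zero periodic wave is unstable, for every $n$.

Sections 3.1–3.3 prove instability and Section 3.4 proves stability.

We begin with a reduction. Let $W_0=\{b\in W:\ b^\dagger SW=0\}$. Both $W$ and $W_0$ are $\Theta$-invariant. On $W/W_0$ the form is non-degenerate, and it is diagonal with entries $\pm1$ in a suitable eigenbasis of $\Theta$. The class of $u$ therefore solves a system of type (1), (2). Each perturbation of that class lifts to a $W$-valued perturbation of $u$.

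To prove instability we may thus assume that **$W=\mathbb C^n$, and either $n\ge2$, or $n=1$ and $s_1=-1$**.

### 3.1 Multipliers and the spectrum $\mathbf S_x$

Let $\hat\Theta=\mathrm{diag}(1,\Theta)$. The *multipliers* are the eigenvalues $\tau$ of
$$M(\lambda,t)=\hat\Theta^{-1}\Psi(L,t)\Psi(0,t)^{-1}=\Psi(0,t)M(\lambda,0)\Psi(0,t)^{-1}.$$
They are independent of $t$, and each has a Floquet solution with $\psi(x+L,t)=\tau\hat\Theta\psi(x,t)$. By (5), the multipliers at $\lambda^*$ are the numbers $1/\tau^*$. The spectrum $\mathbf S_x$ of [8] corresponds here to the set of $\lambda$ at which two multipliers have equal modulus. We need three facts.

**(a)** *If $\eta\ne0$, then $|\tau|\ne1$, and $N$ has no zero for a Floquet solution.*

Indeed, $N_x=|a|^2$ and $N(x+L)=|\tau|^2N(x)$. If $|\tau|=1$, then $a\equiv0$. By (7), $b$ is then constant and $u^\dagger Sb\equiv0$, so $b=0$, which is impossible. If $N$ vanishes at a point, then $a=0$ on a whole period. Then $b$ is constant there, which forces $|\tau|=1$.

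**(b)** *As $|\lambda|\to\infty$, the multipliers can be numbered so that*
$$\tau_0=e^{2iL\lambda}(1+o(1)),\qquad \tau_j=e^{-i\theta_j}+o(1),\quad j=1,\dots,n. \tag{10}$$

For $\eta\ge0$, the free propagator $\mathrm{diag}(e^{2i\lambda x},\mathbb 1)$ is bounded on $[0,L]$. Since $Q$ is off-diagonal, integration by parts shows that the first Volterra iterate is $O(1/|\lambda|)$. Gronwall's inequality gives $M(\lambda,0)=\mathrm{diag}(e^{2iL\lambda},\Theta^{-1})+O(1/|\lambda|)$. This yields $\tau_1,\dots,\tau_n$, and $\det M=e^{2iL\lambda}\det\Theta^{-1}$ yields $\tau_0$. The case $\eta\le0$ follows by symmetry.

In particular, $\tau_0$ is simple and holomorphic in two half-planes $\pm\eta>R$.

**(c)** *The multipliers are simple outside a discrete set $\Lambda_0$. Every local branch continues analytically to $\tau_0$ in one of these half-planes. No product of two branches, and no ratio of two different branches, is constant.*

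Factor $\det(\tau-M)$ into irreducible monic polynomials with entire coefficients. The roots of each factor are continuations of one another [17, §8]. A factor having $\tau_0$ as a root in neither half-plane has bounded coefficients. By Liouville's theorem and (10), its roots are unimodular constants, contrary to (a). Since $\tau_0$ is simple, no factor is repeated, so the discriminant is not identically zero. Finally, continuing a constant product or ratio would produce a multiplier $C/\tau_0$, or a second multiplier $C\tau_0$, throughout a half-plane. Both contradict (10).

**Proposition 3.** *The spectrum $\mathbf S_x$ contains a non-real point outside $\Lambda_0$.*

**Proof.** Let $\gamma_0\le\dots\le\gamma_n$ be the ordered values of $L^{-1}\log|\tau|$. They are continuous in $\lambda$. If the claim fails, they are harmonic for $\eta>0$, the points of $\Lambda_0$ being removable. By (10), $\gamma_1,\dots,\gamma_n$ are bounded there.

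On the real axis $\gamma_j=-\gamma_{n-j}$. For $n\ge2$, the bounded harmonic function $\gamma_1+\gamma_{n-1}$ therefore vanishes identically. A product of two branches is then constant, contrary to (c). For $n=1$ and $s_1=-1$, the matrix $M$ is unitary on the real axis. Hence $\gamma_1\equiv0$ for $\eta>0$, contrary to (a). $\square$

### 3.2 Growth exponents

Let $\mathcal M$ be the surface of points $P=(\lambda,\tau)$, where $\lambda\notin\Lambda_0$ and $\tau$ is a multiplier. Set
$$\gamma(P)=L^{-1}\log|\tau|,\qquad \sigma P=(\lambda^*,1/\tau^*).$$
Let $\psi_P$ be the Floquet solution. Let $\varphi_P$ be the left eigenvector of $M(\lambda,0)$ multiplied by $\Psi^{-1}$, normalized by $\varphi_P\psi_P=1$. Locally, both can be chosen holomorphic in $P$.

A general wave need not have eigenfrequencies. The next result supplies a substitute for their imaginary parts.

**Proposition 4.** *There is a sequence $t_k\to\infty$ such that $h(P)=\lim t_k^{-1}\log|\psi_P(0,t_k)|$ exists and is harmonic on $\mathcal M$. Moreover,*
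$$h(\sigma P)=-h(P),\qquad |h-4\xi\gamma|\le m. \tag{11}$$

**Proof.** Constants below are independent of $t$ and locally uniform in $P$. Since $\int_0^L|u|\,dx\le L\sqrt m$, the propagator in $x$ over one period is bounded. Thus $|\psi_P(x,t)|$ is comparable to $|\psi_P(0,t)|$ on $[0,L]$, and $M(\lambda,t)$ is bounded. Its spectral projector $\psi_P\varphi_P$ is a polynomial in $M$ with $t$-independent coefficients, so
$$1\le|\psi_P(0,t)|\,|\varphi_P(0,t)|\le C. \tag{12}$$

With $\hat\psi=\psi_P/|\psi_P|$, we have $\partial_t\log|\psi_P|=\mathrm{Re}(\hat\psi^\dagger T\hat\psi)$. Integrate over a period. The term containing $Q_x$ can be integrated by parts, because $\hat\psi^\dagger\Sigma Q\hat\psi$ is periodic and $|\hat\psi_x|\le2|X|$. The result is bounded by $C\int_0^L(|\lambda|+|u|)^2dx$. Hence $f_t=t^{-1}\log|\psi_P(0,t)|$ is locally bounded for $t\ge1$.

Both $f_t$ and $t^{-1}\log|\varphi_P(0,t)|$ are subharmonic, and their sum is $O(1/t)$. On a small disc, $f_t$ is therefore within $O(1/t)$ of the harmonic function with the same boundary values. Compactness of bounded harmonic functions and a diagonal argument give $h$, which does not depend on the normalization of $\psi_P$. Since $\varphi_P$ is a multiple of $\psi_{\sigma P}^\dagger J$, (12) gives the first part of (11).

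Let $\eta\neq0$. By (a), $r$ is smooth and periodic, so (9) shows that $|u-d|^2$ has mean $m$. By (9) and the Cauchy–Schwarz inequality,
$$\frac{d}{dt}\,\frac1L\int_0^L\log|N|\,dx\ \ge\ 8\xi\gamma-2m .$$
As $|N|\le|\psi_P|^2/(4|\eta|)$, we get $h\ge4\xi\gamma-m$. The same inequality at $\sigma P$ is the opposite bound. Continuity covers $\eta=0$. $\square$

### 3.3 Instability on the complex part of the spectrum

Let $\mathcal C$ be the surface of triples $A=(\lambda,\tau,\tau')$ with two different multipliers, completed over $\Lambda_0$ to a finite branched covering of the $\lambda$-plane. Put
$$\kappa=\tau/\tau',\qquad \Delta\gamma=L^{-1}\log|\kappa|,\qquad \Delta h=h(\lambda,\tau)-h(\lambda,\tau').$$
By (c), $\kappa$ is non-constant on each component. Proposition 3 therefore provides a point $A_0$ over a non-real $\lambda\notin\Lambda_0$ with $|\kappa|=1$ and $d\kappa\ne0$.

**Proposition 5.** *For every such $A_0$, the function $\Delta h$ does not vanish identically on the arc $|\kappa|=1$ near $A_0$.*

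**Proof.** Suppose that it does. The idea is to continue the resulting reflection symmetry to infinity, where (10) rules it out.

*Step 1: reflection.* The function $\kappa$ is a local coordinate at $A_0$ and at $\sigma A_0$, and takes the same value at both points. If $\Delta h=f(\kappa)$ near $A_0$, then (11) gives $\Delta h=-f(1/\kappa^*)$ near $\sigma A_0$. By Schwarz reflection these two functions of $\kappa$ coincide.

Let $\mathcal Z$ be the normalization of the irreducible component of the curve
$$\{(A,B)\in\mathcal C\times\mathcal C:\ \kappa(A)=\kappa(B)\}$$
through $(A_0,\sigma A_0)$. It is a connected Riemann surface, and $(\lambda_A,\lambda_B):\mathcal Z\to\mathbb C^2$ is proper. By unique continuation, $\Delta h(A)=\Delta h(B)$ on $\mathcal Z$ outside a discrete set. Then (11) and continuity give
$$|\xi_A-\xi_B|\;|\Delta\gamma|\le m\quad\text{on }\mathcal Z. \tag{13}$$

*Step 2: $\mathcal Z$ is a finite covering.* Let $\Lambda_1$ be the discrete set of $\lambda$ over which $\kappa$ takes one of the values $e^{i(\theta_j-\theta_l)}$. Let $V$ be a small disc centred outside $\Lambda_1$. Over $V$, the values of $\kappa$ lie close to finitely many non-zero numbers, none of the form $e^{i(\theta_j-\theta_l)}$.

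If $\lambda_A\in V$ and $|\lambda_B|$ is large, (10) forces
$$\kappa^{\pm1}=e^{2iL\lambda_B+i\theta_j}(1+o(1))$$
for some $j$ and some choice of sign. Hence $\eta_B$ is bounded. If $V$ is small enough, $2L\xi_B$ also avoids a fixed interval modulo $2\pi$ when $|\lambda_B|$ is large. Thus $\lambda_B$ is bounded on each component of $\lambda_A^{-1}(V)$, and each component is mapped properly onto $V$.

Over a point of $V\setminus\mathbf S_x$, inequality (13) bounds $\xi_B$, so the fibre is finite. There are consequently only finitely many components. Therefore $\lambda_A$ is a finite branched covering over $\mathbb C\setminus\Lambda_1$.

*Step 3: the function $F=\tau_A/\tau_B=\tau'_A/\tau'_B$ is constant.* By (10), at most one multiplier at each $\lambda$ lies outside a fixed annulus. So $F$ is bounded where $\Delta\gamma$ is bounded.

Where $|\Delta\gamma|$ is large, $|\eta_A|$ and $|\eta_B|$ are large, and each of $A$ and $B$ contains $\tau_0$ exactly once. If it occupies the same position in both, then $F$ is a ratio of two of the other multipliers and is bounded.

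If it occupies different positions, then $\tau_0(\lambda_A)\tau_0(\lambda_B)$ is a product of two of the other multipliers. By (10) and (13), $4L\xi_A$ is then within $o(1)$ of a fixed finite set modulo $2\pi$, as $|\eta_A|\to\infty$. After a small displacement, the horizontal line through $\lambda_A$ avoids $\Lambda_1$ and lifts to $\mathcal Z$. The positions of $\tau_0$ persist along the lift, while $\xi_A$ takes all real values. So this case does not occur for large $|\Delta\gamma|$.

Thus $F$ is bounded. Its elementary symmetric functions over the fibres of $\lambda_A$ are bounded and holomorphic on $\mathbb C\setminus\Lambda_1$, hence constant. So $F$ is constant.

*Step 4: contradiction.* By Step 2, over $\mathbb C\setminus\Lambda_1$ the surface $\mathcal Z$ covers the component of $\mathcal C$ containing $A_0$. By (c), we may let $|\eta_A|\to\infty$ with $\tau_A=\tau_0(\lambda_A)$. Then $\tau_B=\tau_0(\lambda_B)$ and $|F|=\lim|\tau'_A/\tau'_B|=1$, so $\eta_A-\eta_B\to0$. With (13), this gives $\lambda_A-\lambda_B\to0$, and hence $F=1$.

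By (10) and Cauchy's estimate, $(\log\tau_0)'\to2iL$ as $|\eta|\to\infty$. The equality $\tau_0(\lambda_A)=\tau_0(\lambda_B)$ therefore forces $\lambda_A=\lambda_B$ for large $|\eta_A|$, and so on all of $\mathcal Z$. But at $(A_0,\sigma A_0)$ we have $\lambda_B=\lambda_A^*\neq\lambda_A$. $\square$

We can now prove instability. Choose a point of the arc with $\Delta h\ne0$ and $\kappa\ne e^{i(\theta_j-\theta_l)}$ for all $j,l$. Exchanging $\tau$ and $\tau'$ if necessary, assume $\Delta h>0$. The eigenmode $\Phi=\psi_{(\lambda,\tau)}\varphi_{(\lambda,\tau')}$ satisfies
$$\Phi(x+L,t)=\kappa\,\hat\Theta\,\Phi(x,t)\,\hat\Theta^{-1},\qquad |\Phi(0,t_k)|=e^{(\Delta h+o(1))t_k}.$$
Let $G$ and $H$ be its off-diagonal and block-diagonal parts. Since $H_x=[Q,G]$,
$$\kappa\,\hat\Theta H(0,t)\hat\Theta^{-1}-H(0,t)=\int_0^L[Q,G]\,dx .$$
The linear map on the left is invertible by the choice of $\kappa$. Hence $\sup_x|H|\le C\|G\|_{L^2(0,L)}$, and so $|\Phi(0,t)|\le C\|G(t)\|_{L^2(0,L)}$. Proposition 1 gives $\Gamma\ge\Delta h>0$.

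### 3.4 The stable waves

Return to the original system, and let $S$ be non-negative and of rank at most one on $W$. Write $u=ve+f$, where $f$ takes values in $W_0$, $e\in W$, $e^\dagger Se=1$ and $v=e^\dagger Su$. If the rank is zero, take $e=0$.

Then $u^\dagger Su=|v|^2$, and $v$ solves the scalar defocusing NLS equation. After a Galilei transformation $v$ is strictly periodic. The conservation laws of that equation bound all Sobolev norms of a smooth periodic solution uniformly in time [18], so $v$ is bounded.

For the linear equation $y_t=i(y_{xx}-2|v|^2y)$, on a period or on the line, the $L^2$ norm is conserved and $\frac d{dt}\|\partial_x^ky\|\le C\|y\|_{H^{k-1}}$. All Sobolev norms thus grow at most polynomially. This applies to $u$, and by (3) to $b^\dagger S\delta u$ for each $b\in W_0$.

The function $\delta v=e^\dagger S\delta u$ solves the linearized scalar equation with the polynomially bounded forcing $-4iv\,\mathrm{Re}(f^\dagger S\delta u)$. Proposition 6 below, whose proof does not use the present section, shows that $e^{-\beta t}\|\delta v\|$ is square integrable for every $\beta>0$. The same then holds for the last term of (3). Hence $\|\delta u\|=O(e^{\beta t})$ for every $\beta>0$. This completes the proof of Proposition 2.

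## 4 Gain and mean power

For $\beta>0$, and off-diagonal $G$ depending smoothly on $t$ with values in $H^\infty$, let
$$\|G\|_{k,s}^2=\int_0^se^{-2\beta t}\|G(t)\|_{H^k}^2\,dt .$$

**Proposition 6.** *Every bounded solution of (1) satisfies*
$$\Gamma\le c\,m,\qquad c=\begin{cases}0,& S=\mathbb 1,\ n=1,\\ 1,& S=\mathbb 1,\ n\ge2,\\ 2,& S\neq\mathbb 1.\end{cases}$$
*For each $n$ and $S$, the constant is optimal. Moreover, if $\beta>cm$ and $\|\mathcal LG\|_{k,\infty}<\infty$ for all $k$, then $\|G\|_{0,\infty}<\infty$.*

The last assertion implies the bound on $\Gamma$, because the norm of a perturbation changes by a bounded factor in unit time.

**Remark 2.** If $\sup_t\int\big||u|^2-p\big|\,dx<\infty$ for a constant $p\geq0$, then $m=p$. The gain of such a bounded wave is thus at most $cp$, whatever its peak amplitude. In particular, bounded square-integrable solutions have $\Gamma=0$ in all regimes.

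The proof does not assume completeness of the eigenmodes. We use instead the following statement, proved in Appendix B.

**Proposition 7.** *Let $u$ be bounded. Let $\beta>0$, and $\beta>2m$ if $S\ne\mathbb 1$. Suppose that some $G^0$ has $\|G^0\|_{0,\infty}=\infty$ and $\|\mathcal LG^0\|_{k,\infty}<\infty$ for all $k$. Then some solution on $\mathbb R^2$, which is a $C^\infty_{\rm loc}$ limit of translates of $u$, has for some $\lambda$ an eigenmode $\Phi\ne0$ with*
$$|\Phi(x,t)|\le C(1+|x|+|t|)^2e^{\beta t},\qquad t\le0. \tag{14}$$

The limit solution inherits the bounds on the derivatives and on the averages $m_\ell$. We denote it by $u$ again. It remains to show that (14) is impossible for $\beta>cm$.

### 4.1 Arbitrary signs

**Proposition 8.** *For every $\lambda$, $\ \limsup_{t\to-\infty}|t|^{-1}\log|\Psi(-4\xi t,t,\lambda)|\le m$.*

**Proof.** First let $\eta\ne0$. Take a column $\psi$ of $\Psi$ and times $t_k\to-\infty$ realizing its upper growth rate.

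Consider the pairs formed by an element of the $C^\infty_{\rm loc}$ closure of the translates of $u$ and a non-zero solution of its Lax pair, taken up to a factor. They form a compact metrizable space on which translations act. Average the translates of $(u,\psi)$ over the parallelograms
$$t_k\le t\le0,\qquad 0\le x+4\xi t\le|t_k|^{1/2}.$$
A subsequence converges to a translation-invariant probability measure, with expectation $\mathbb E$. We have $\mathbb E|u|^2\le m$. Since $\log|\psi|$ is Lipschitz, the growth rate equals $-\mathbb E\,\mathcal D\log|\psi|$.

The derivative of a smooth function vanishes almost everywhere on its zero set. Apply this along $x$-orbits, first to $N$ and then to $a$. Almost surely on $\{N=0\}$ we get $a=a_x=0$, and so $\mathcal D\log|\psi|=0$ by (7).

The sign of $N$ is non-decreasing in $x$ and has constant expectation. It is therefore almost surely independent of $x$. Write $\mathbb E'$ for integration over $\{N\neq0\}$. There, by (9),
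$$\partial_x\frac{\arctan\varepsilon r}{\varepsilon}=\frac{|u|^2-|u-d|^2}{1+\varepsilon^2r^2}.$$
Integrate over $0\le x\le1$ and apply $\mathbb E'$. The left side gives zero by invariance. Letting $\varepsilon\to0$ yields $\mathbb E'|u-d|^2\le m$.

Next, with $\nu=N/|\psi|^2$, invariance and (9) give
$$0=\mathbb E\,\mathcal D\log(\nu^2+\varepsilon^2)=-4\,\mathbb E'\,\frac{\nu^2}{\nu^2+\varepsilon^2}\Big(\mathrm{Im}[u^\dagger S(u-d)]+\mathcal D\log|\psi|\Big).$$
Dominated convergence and the Cauchy–Schwarz inequality show that $|\mathbb E\,\mathcal D\log|\psi||\le m$.

Now let $\lambda=\xi$ be real. For non-real $\lambda'$ on the circle $|\lambda'-\xi|=\varepsilon$, the growth rate of $\Psi(\cdot,\cdot,\lambda')$ along $x=-4\xi t$ is at most $m+C\varepsilon$, because $X$ is bounded. Subharmonicity of $\log|\Psi|$ and Fatou's lemma give the same bound at the centre. Let $\varepsilon\to0$. $\square$

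By (5), the same estimate holds for $\Psi^{-1}$. Evaluating $\Phi(0,0)=\Psi^{-1}\Phi\Psi$ along $x=-4\xi t$ shows that (14) implies $\beta\le2m$.

### 4.2 The defocusing regime

Let $S=\mathbb 1$. The eigenvalues of $\Phi$ are constant and $\Phi(0,t)\to0$ as $t\to-\infty$, so $\Phi$ is nilpotent. Since $J\Phi^\dagger J$ is an eigenmode at $\lambda^*$, we may assume $\eta\ge0$.

*Real $\lambda$.* Replacing $\Phi$ by $\Phi+J\Phi^\dagger J$ or by $i\Phi$, we may assume $\Phi=J\Phi^\dagger J$. The last non-zero power of $\Phi$ has square zero, so its range is $J$-isotropic. As $J$ has signature $(1,n)$, this power equals $\pm\psi\psi^\dagger J$, where $\psi$ solves (4) and $|a|=|b|$.

By (7), $\partial_t|a|^2=2\,\partial_x\mathrm{Im}(a^*a_x)$ and $|a_x|\le C|a|$. Thus $I(t)=\int e^{-\varepsilon|x|}|a|^2dx>0$ satisfies $|I'|\le C\varepsilon I$. For small $\varepsilon$ this contradicts (14).

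*Non-real $\lambda$.* For $\eta>0$, (8) gives
$$N_x=|a|^2,\qquad (e^{2\eta x}N)_x=\tfrac12e^{2\eta x}|\psi|^2. \tag{15}$$
Fix $t$ and take limit points, as $R\to\infty$, of the solution spaces $\{a(-R)=0\}$ and $\{b(R)=0\}$. We obtain an $n$-dimensional space $E$ with $N\ge0$ for all $x$, and a line $E'$ with $N\le0$ for all $x$. Integrating (15) over unit intervals shows that $|N|$ is comparable to $|\psi|^2$ on both, uniformly in $x$ and $t$.

By (15), non-zero elements of $E$ are bounded at $-\infty$ and bounded below at $+\infty$. Those of $E'$ grow exponentially at $-\infty$ and decay exponentially at $+\infty$. Thus $E$ consists of the solutions of at most polynomial growth at $-\infty$, and $E'$ of those decaying at $+\infty$. Both spaces are therefore independent of $t$ and, by (14), invariant under $\Phi$.

Being nilpotent, $\Phi$ vanishes on $E'$. So there is $\psi_2\in E$ with $\psi_1=\Phi\psi_2\ne0$ and $\Phi\psi_1=0$. For $n=1$ this is impossible, which proves the bound with $c=0$.

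For $n\ge2$, orthogonalize at each point:
$$N_1=N(\psi_1,\psi_1),\qquad \zeta=\frac{N(\psi_1,\psi_2)}{N_1},\qquad \tilde\psi=\psi_2-\zeta\psi_1,\qquad N_2=N(\tilde\psi,\tilde\psi).$$
Since $\Phi\tilde\psi=\psi_1$, we have $N_1/N_2\le C|\Phi|^2$. Define $d_1,r_1$ from $\psi_1$, and $d_2,r_2$ from $\tilde\psi$, as in Section 2.1. Both $r_1$ and $r_2$ are bounded.

By orthogonality, derivatives of $\zeta$ do not contribute to those of $N_2$, so (8) holds for $N_2$. Also $\zeta_x=a_1^*\tilde a/N_1$, whence $\tilde b_x=(u-d_1)\tilde a$. Finally, orthogonality reads $b_1^\dagger\tilde b=a_1^*\tilde a$. These relations give
$$(r_1+r_2)_x=|u|^2-|u-d_1-d_2|^2,\qquad d_1^\dagger d_2=\frac{|a_1\tilde a|^2}{N_1N_2}\ge0 .$$
Consequently,
$$\begin{aligned}\mathcal D\log\frac{N_1}{N_2}&=2\,\mathrm{Im}\big[(u-d_1)^\dagger(u-d_2)\big]\le|u-d_1|^2+|u-d_2|^2\\&\le|u|^2+|u-d_1-d_2|^2=2|u|^2-(r_1+r_2)_x .\end{aligned}$$
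Average over $-s\le t\le0$, $0\le x+4\xi t\le\ell$, and let $s\to\infty$. By (14), $2\beta\le2m_\ell+C/\ell$. Hence $\beta\le m$.

### 4.3 Continuous waves and optimality

For a CW with amplitudes $\alpha_j$ and wave numbers $q_j$, Fourier analysis of (3) gives modes $e^{i(kx-\omega t)}$ with
$$\sum_j\frac{4s_j\alpha_j^2k^2}{(\omega-2q_jk)^2-k^4}=1 .$$
By Proposition 1, $\Gamma\ge\mathrm{Im}\,\omega$.

If some $s_j=-1$, put all the power in that component and take $q_j=0$. Then $\omega^2=k^2(k^2-4m)$, and $k^2=2m$ gives $\mathrm{Im}\,\omega=2m$.

If $S=\mathbb 1$ and $n\ge2$, take $\alpha_1^2=\alpha_2^2=m/2$ and $q_1=-q_2=q$. One branch is
$$\omega^2=k^2\Big(k^2+4q^2+2m-2\sqrt{m^2+4q^2(k^2+2m)}\Big).$$
At $k^2=4q^2-2m$, this tends to $-m^2$ as $q\to\infty$. So no constant below $1$ is possible. The proof of Proposition 6 is complete.

## 5 Summary and conclusions

The instability found in [8] for two continuous waves is shared by all smooth periodic solutions of the integrable coupled NLS equations, except those which are scalar and defocusing up to null components. The gain of any bounded wave is limited by its mean power, and continuous waves attain or approach this limit. Both results rest on the Darboux identities (9).

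Our analysis is linear and does not describe the nonlinear stage of the instability. It does not classify almost periodic waves, and it gives no explicit lower bound on the gain. In the defocusing regime, it would be of interest to sharpen $\Gamma\le m$ in terms of the degree of polarization.

## Appendix A. A smoothing estimate

Under the hypotheses on $u$ and $\beta$ in Proposition 7, we show that for $k\geq1$, uniformly in $s$,
$$\|G\|_{k,s}\le C_k\big(\|G\|_{k-1,s}+\|\mathcal LG\|_{k,s}+\|G(0)\|_{H^k}\big). \tag{A.1}$$
Write $G_t=(\mathcal A_0+\mathcal A_1+\mathcal A_2)G+\mathcal LG$, where
$$\mathcal A_0=-i\Sigma\partial_x^2,\qquad \mathcal A_1G=2i\Sigma\{Q^2,G\},\qquad \mathcal A_2G=-2i\Sigma QGQ .$$
The operator $\mathcal A_0$ is skew-adjoint, and $\mathcal A_2$ anticommutes with left multiplication by $\Sigma$. Also $\mathrm{Re}\langle G,\mathcal A_1G\rangle\le\int\varrho|G|^2dx$, where $\varrho=0$ if $S=\mathbb 1$ and $\varrho=2|u|^2$ otherwise.

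Set $g(x,t)=-\ell^{-1}\int_0^\ell(\ell-y)\varrho(x+y,t)\,dy$. Then $\varrho-g_x$ is the average of $\varrho$ over $[x,x+\ell]$. For large $\ell$ it is at most some $\beta_0<\beta$. Define
$$\mathcal B=\big[C_0-i\Sigma(g\,\partial_x+\mathcal A_2)\big](1-\partial_x^2)^{-1},\qquad \mathcal E=\|G\|^2+\mathrm{Re}\langle G,\mathcal BG\rangle .$$
Both $\mathcal B$ and $\mathcal B_t$ are bounded from $H^{-1}$ to $L^2$, uniformly in $t$. For large $C_0$ we have $\mathcal E\ge0$.

Up to an operator bounded from $H^{-1}$ to $L^2$, the commutator $[\mathcal B,\mathcal A_0]$ equals $-2g_x-2\mathcal A_2$. It cancels the contribution of $\mathcal A_2$ and replaces $\varrho$ by its average. Since $\mathcal A_1$ and $\mathcal A_2$ are bounded on $H^{-1}$,
$$\mathcal E_t-2\beta\mathcal E\le-2(\beta-\beta_0)\|G\|^2+C\|G\|\big(\|G\|_{H^{-1}}+\|\mathcal LG\|\big).$$
Integration against $e^{-2\beta t}$ gives (A.1) with $k=0$. Apply this to $\partial_x^kG$. As $[\mathcal L,\partial_x^k]$ has order $k-1$, (A.1) follows.

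## Appendix B. Construction of the eigenmode

We prove Proposition 7. Define seminorms, with $s$ running over the integers, by
$$p_k(G)=\limsup_{s\to\infty}\frac{\|G\|_{k,s}}{\|G^0\|_{0,s}} .$$
Let $\mathcal V$ be the space of off-diagonal $G$ with $p_0(G)<\infty$ and $p_k(\mathcal LG)=0$ for all $k$. It contains $G^0$, and $p_0(G^0)=1$. By (A.1), $p_k\le C_kp_0$ on $\mathcal V$.

*The recursion operator.* For $G\in\mathcal V$ set
$$H=\int_0^ti\Sigma\big(\{Q,G_x\}-\{Q_x,G\}\big)dt',\qquad \mathcal RG=-\tfrac i2\Sigma\big(G_x-[Q,H]\big),\qquad D=H_x-[Q,G].$$
From $Q_t=-i\Sigma(Q_{xx}-2Q^3)$ one finds $D_t=-[Q,\mathcal LG]$. Time integration is bounded in the weighted norms because $\beta>0$. Hence $p_k(D)=0$ and $p_k(H)\le Cp_{k+1}(G)$.

Let $\Phi=G+H$ and $K=(\mathcal R-\lambda)G$. Separating diagonal and off-diagonal parts gives
$$\begin{aligned}Y&:=\Phi_x-[X,\Phi]=2i\Sigma K+D,\\ Z&:=\Phi_t-[T,\Phi]=4i\lambda\Sigma K+2K_x+2[Q,K]+\mathcal LG-i\Sigma[Q,D].\end{aligned} \tag{B.1}$$
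Compatibility of the Lax pair implies $Y_t-[T,Y]=Z_x-[X,Z]$. At $\lambda=0$ its off-diagonal part is
$$2i\Sigma\,\mathcal L(\mathcal RG)=\big(\mathcal LG-i\Sigma[Q,D]\big)_x-i\Sigma[Q_x,D].$$
Thus $\mathcal R$ maps $\mathcal V$ into itself and is bounded for $p_0$.

A bounded operator on a non-zero complex normed space has an approximate eigenvalue: take a boundary point of its spectrum on the completion. Applied to $\mathcal V/\{p_0=0\}$, this gives $\lambda$ and $G_j\in\mathcal V$ with $p_0(G_j)=1$ and $p_0((\mathcal R-\lambda)G_j)\to0$. By (B.1),
$$p_0(\Phi_j)\ge1,\qquad p_0(Y_j)+p_0(Z_j)\to0 .$$

*Localization.* Tile $\mathbb R\times[0,s]$ by unit squares $\Omega_\nu$, $\nu\in\mathbb Z^2$, and put
$$w_\nu=\iint_{\Omega_\nu}e^{-2\beta t}|\Phi_j|^2,\qquad \hat w_\nu=w_\nu+j\iint_{\Omega_\nu}e^{-2\beta t}\big(|Y_j|^2+|Z_j|^2\big).$$
Set both equal to zero outside the strip. Pass to a subsequence for which $j\,[p_0(Y_j)^2+p_0(Z_j)^2]\to0$. Since $\|G^0\|_{0,s}\to\infty$, for each large $j$ we can choose $s$ so that
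$$0<\sum\hat w_\nu\le2\sum{}'w_\nu,$$
where the primed sum runs over the squares in $t\ge j$.

The weight $(1+|\mu|)^{-3}$ is summable on $\mathbb Z^2$, so $\sum_\nu\sum_\mu(1+|\mu|)^{-3}\hat w_{\nu+\mu}\le C\sum'w_\nu$. Hence some square in the primed sum has $w_\nu>0$ and
$$\hat w_{\nu+\mu}\le C(1+|\mu|)^3w_\nu\quad\text{for all }\mu, \tag{B.2}$$
with $C$ independent of $j$.

Translate this square to $[0,1]\times[-1,0]$ and normalize $\Phi_j$ in $L^2$ there. Along a subsequence, the translated backgrounds converge in $C^\infty_{\rm loc}(\mathbb R^2)$. On bounded rectangles in $t\le0$, (B.2) shows that $\Phi_j$ is bounded in $L^2$ and that $Y_j,Z_j\to0$ in $L^2$. So $\Phi_j$ is bounded in $H^1$ there.

By Rellich's theorem, a subsequence converges locally in $L^2$ to a non-zero solution of (6). Finally, $|\nabla\Phi|\le C|\Phi|$ turns (B.2) into the pointwise bound (14). $\square$
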